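\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\pf}{\noindent{\bf Proof~}}
\newcommand{\eop}{\hfill $\Box$\par\bigskip}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{\vspace*{-2cm}\bf Unipotent automorphisms of profinite groups:\\ a short proof of nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let the group $H$ act by automorphisms on the group $G$. For $g\in G$ and $h\in H$ put $[g,h]=g^{-1}g^h$, and define longer commutators by $[g,_0h]=g$ and $[g,_{k+1}h]=[[g,_kh],h]$. Given $n\geq 1$, the action is called \emph{$n$-unipotent} if $[g,_nh]=1$ for all $g$ and $h$. If it is also faithful, $H$ is a \emph{group of $n$-unipotent automorphisms} of $G$. The two basic examples are a unipotent linear group acting on its natural module and an $n$-Engel group acting on itself by conjugation. In the first case $H$ is nilpotent by a theorem of Kolchin \cite{kolchin}. In the second it is nilpotent by a theorem of Wilson \cite{wilson}, provided it is finitely generated and residually finite.

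Casolo and Puglisi extended Wilson's theorem to groups of automorphisms \cite[Theorem C]{CP}. The purpose of this note is to give a short proof of their result, in the following form.

\bigskip

{\bf Theorem C} \emph{Let $H$ be a group of $n$-unipotent automorphisms of a profinite group $G$, generated as an abstract group by $d$ elements. Suppose that the $H$-invariant open normal subgroups of $G$ form a basis of neighbourhoods of the identity. Then the closure of $[G,H]$ in $G$ is pro-nilpotent, and $H$ is nilpotent of class bounded in terms of $d$ and $n$ only.}

\bigskip

The bound on the class is not stated in \cite{CP}, but it can be recovered by applying the result proved there to a cartesian product of finite groups. So our contribution is the proof.

The original argument treats pro-$p$-groups first. It uses powerful and uniform groups, results of Crosby and Traustason \cite{CT} on right Engel subgroups, Baire's category theorem, the theory of finitely generated metanilpotent groups, and an analysis of minimal counterexamples. We need none of these, because a bound on the class can be proved directly for finite $G$. In that case $K=[G,H]$ is nilpotent, and we pick a maximal $H$-invariant abelian normal subgroup $A$ of $K$. For a suitable $m$, depending only on $d$ and $n$, we show in turn that
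$$
\gamma_m(H) \textrm{ centralizes } A,\qquad
\gamma_{2m}(H) \textrm{ centralizes } K,\qquad
\gamma_{3m}(H) \textrm{ centralizes } G.
$$
Each step is an application of one proposition about finite modules. It is applied first to $A$, and then twice to an abelian section of $H$ itself. The only results quoted are Kolchin's theorem, Baer's theorem on Engel elements of finite groups, and Zelmanov's solution of the restricted Burnside problem. All three are also used in \cite{CP}. Something of the strength of the last one is unavoidable. Indeed a finite $d$-generator group $P$ of exponent $p^a$ acts faithfully and $p^a$-unipotently on its group algebra over $\mathbb F_p$, so Theorem C bounds the class of $P$, and hence its order.

Several ingredients come from earlier work, although we prove them all here. Lemma \ref{stability} and its proof are essentially \cite[Lemma 2.15]{CP}. From the same paper we take the use of Baer's theorem, the idea of bounding numbers of generators by Zelmanov's theorem \cite[Lemma 2.7]{CP}, and the idea of passing to a subgroup which contains its centralizer (there, a characteristic subgroup of class at most two). The statement on modules, Proposition \ref{abelian}, also follows from results on normal right $n$-Engel subgroups due to Shalev \cite{shalev} and to Crosby and Traustason \cite{CT}; see \cite[Theorem 3.80]{abdollahi}. We derive it from a short argument with augmentation ideals, which treats all primes alike. For later work on unipotent automorphisms, where $G$ is assumed solvable, we refer to Puglisi and Traustason \cite{PT1,PT2}.

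\section{Finite and profinite groups}

We write $\gamma_k(H)$ for the terms of the lower central series of $H$, with $\gamma_1(H)=H$, and $\zeta(H)$ for its centre. An $n$-unipotent action of $H$ on $G$ induces an $n$-unipotent action on every $H$-invariant section of $G$. When $G$ is abelian and is regarded as a right $\Z H$-module, the condition says that $(h-1)^n$ annihilates $G$ for each $h\in H$.

These are the three results we shall quote.

\begin{thm}[Baer \cite{baer}]\label{baer}
Let $h$ be an element of a finite group $X$. If, for some $n$, we have $[x,_nh]=1$ for all $x\in X$, then $h$ lies in the Fitting subgroup $\mathrm{Fit}(X)$.
\end{thm}

\begin{thm}[Kolchin \cite{kolchin}]\label{kolchin}
Let a group $H$ act by unipotent linear maps on a vector space $V$ of finite dimension $r$ over a field. Then $V(h_1-1)\cdots(h_r-1)=0$ for all $h_1,\dots,h_r\in H$.
\end{thm}

\begin{thm}[Zelmanov \cite{Z1,Z2}]\label{zelmanov}
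For every $d$ and every prime power $q$, there is a bound on the orders of the finite $d$-generator groups of exponent dividing $q$.
\end{thm}

We begin with actions on abelian groups, which can all be studied at once by means of a single ring. Fix $d,n\geq 1$ and let $\Phi$ be the free group on $x_1,\dots,x_d$. Let $R$ be the quotient of $\Z\Phi$ by the two-sided ideal generated by all $(w-1)^n$ with $w\in\Phi$. Let $I$ be the image in $R$ of the augmentation ideal, that is, the additive span of the elements $w-1$.

\begin{lemma}\label{ring}
There exists $m=m(d,n)\geq 1$ such that $I^m=I^{m+1}$.
\end{lemma}

\pf For each $k\geq 1$ the additive group of $R/I^k$ is finitely generated, since it is spanned by $1$ and the products of fewer than $k$ factors of the form $x_i^{\pm1}-1$. Fix a prime $p$ and set
$$
R_k=R/(I^k+p^kR),\qquad \widehat R=\varprojlim_k R_k .
$$
Each $R_k$ is a finite ring of $p$-power order, so $\widehat R$ is a compact algebra over the ring $\Z_p$ of $p$-adic integers.

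We first show that $\widehat R$ is a finitely generated $\Z_p$-module. In $R_k/pR_k$ we have
$$
w^{p^n}-1=(w-1)^{p^n}=0\qquad (w\in\Phi).
$$
By Theorem \ref{zelmanov}, the order of the image of $\Phi$ in this finite ring is bounded independently of $k$. As this image spans the ring over $\mathbb F_p$, the order of $R_k/pR_k$ is bounded too. Hence the surjections $R_{k+1}/pR_{k+1}\to R_k/pR_k$ are bijective for all large $k$, and there is one finite subset $Y$ of $R$ whose image spans every $R_k/pR_k$. Then $Y$ generates each of the additive $p$-groups $R_k$. Its $\Z_p$-span in $\widehat R$ is therefore dense and, being compact, is the whole of $\widehat R$.

It follows that the torsion submodule $T$ of $\widehat R$ is finite, and that $V=\mathbb Q_p\otimes_{\Z_p}\widehat R$ has finite dimension, say $r$. The group $\Phi$ acts unipotently on $V$ by right multiplication, so $VI^r=0$ by Theorem \ref{kolchin}. Thus the image of $I^r$ in $\widehat R$ lies in $T$. Choose $k\geq r$ so large that the projection $\widehat R\to R_k$ is injective on $T$. The image of $I^k$ in $\widehat R$ lies in $T$ and vanishes in $R_k$, so it is zero. In particular
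$$
I^k\subseteq I^j+p^jR\subseteq I^{k+1}+p^jR\qquad\textrm{for all } j>k .
$$
Therefore $I^k/I^{k+1}\subseteq\bigcap_j p^j(R/I^{k+1})$. Since $R/I^{k+1}$ is a finitely generated abelian group, this intersection is finite of order prime to $p$. We have thus found $k$, and an integer $e$ prime to $p$, such that $eI^k\subseteq I^{k+1}$.

Now let $p$ vary. The ideals $E_k=\{e\in\Z\mid eI^k\subseteq I^{k+1}\}$ of $\Z$ form an ascending chain, and we have just seen that their union is not contained in $p\Z$ for any prime $p$. Hence $1\in E_m$ for some $m$. \eop

From now on $m(d,n)$ denotes the integer given by this lemma.

\begin{prop}\label{abelian}
Let a $d$-generator group $H$ act $n$-unipotently on a finite abelian group $A$, and let $m=m(d,n)$. Then $[A,_mH]=1$, and $\gamma_m(H)$ centralizes $A$. If $A\neq1$, then $C_A(H)\neq 1$.
\end{prop}

\pf An epimorphism $\Phi\to H$ makes $A$ a right $R$-module, and $[A,_kH]=AI^k$ in additive notation. Each composition factor of this module is an irreducible $\mathbb F_pH$-module for some prime $p$, so it is annihilated by $I$, by Theorem \ref{kolchin}. Thus $AI^k=0$ for some $k$, and Lemma \ref{ring} gives $AI^m=AI^{m+k}=0$. If $A\neq 0$, the last nonzero term of $A,AI,AI^2,\dots$ is centralized by $H$. Finally, the usual identity
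$$
[u,v]-1=u^{-1}v^{-1}\bigl((u-1)(v-1)-(v-1)(u-1)\bigr)
$$
shows, by induction on $k$, that $w-1\in I^k$ for all $w\in\gamma_k(\Phi)$. So $\gamma_m(H)$ centralizes $A$. \eop

The next lemma allows us to apply this proposition to certain subgroups of $H$, on which $H$ acts by conjugation. The argument is that of \cite[Lemma 2.15]{CP}.

\begin{lemma}\label{stability}
Let $H$ be a group of $n$-unipotent automorphisms of a group $G$, and let $C$ be a normal subgroup of $H$ with $[G,C,C]=1$. Then $C$ is abelian, and $H$ acts $n^2$-unipotently on $C$.
\end{lemma}

\pf The subgroup $M=[G,C]$ is normal in the semidirect product $GH$. Its centralizer in $GH$ is normal and contains $C$, so it contains $[G,C]$. Thus $M$ is abelian. For $g\in G$ define
$$
\theta_g:C\longrightarrow M,\qquad \theta_g(c)=[c,g^{-1}]=g^cg^{-1}.
$$
As $C$ centralizes $M$, we have $\theta_g(cc')=(\theta_g(c)g)^{c'}g^{-1}=\theta_g(c)\theta_g(c')$. So the maps $\theta_g$ are homomorphisms. Their kernels intersect trivially, whence $C$ is abelian.

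Fix $h\in H$. For $0\leq k\leq n$ put $X_k=\{g\in G\mid [g,_kh]=1\}$ and $C_k=C_C(X_k)$. The set $X_k$ is $\langle h\rangle$-invariant, so $h$ normalizes $C_k$. Moreover $C_0=C$ and $C_n=1$. Let $k<n$, $g\in X_{k+1}$ and $c\in C_k$. Then $g^h=gu$, where $u=[g,h]$ lies in $X_k$ and is therefore fixed by $c^h$. Hence
$$
\theta_g(c)^h=(gu)^{c^h}(gu)^{-1}=g^{c^h}g^{-1}=\theta_g(c^h).
$$
So the restriction of $\theta_g$ to $C_k$ commutes with the action of $h$, and
$$
\theta_g([c,_nh])=[\theta_g(c),_nh]=1 .
$$
This holds for all $g\in X_{k+1}$, which means that $[c,_nh]\in C_{k+1}$. After $n$ such steps we obtain $[c,_{n^2}h]=1$ for every $c\in C$. \eop

\begin{cor}\label{step}
Let a $d$-generator group $H$ act $n$-unipotently on a finite group $G$, and let $m=m(d,n^2)$. If $[G,\gamma_s(H),\gamma_s(H)]=1$, then $\gamma_{s+m}(H)$ centralizes $G$.
\end{cor}

\pf Replacing $H$ by $H/C_H(G)$, we may assume that the action is faithful. By Lemma \ref{stability}, $\gamma_s(H)$ is then a finite abelian group on which $H$ acts $n^2$-unipotently. Proposition \ref{abelian} gives $\gamma_{s+m}(H)=[\gamma_s(H),_mH]=1$. \eop

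We can now settle the finite case.

\begin{prop}\label{finite}
Let a $d$-generator group $H$ act $n$-unipotently on a finite group $G$, and let $m=m(d,n^2)$. Then $[G,H]$ is nilpotent and $\gamma_{3m}(H)$ centralizes $G$.
\end{prop}

\pf We may assume $H\leq\mathrm{Aut}(G)$. Let $h\in H$. Since $[h^ig,h]=[g,h]$ for all $g\in G$ and $i\in\Z$, Theorem \ref{baer} applies to $h$ in $G\langle h\rangle$. Hence
$$
[G,h]\leq G\cap\mathrm{Fit}(G\langle h\rangle)\leq\mathrm{Fit}(G),
$$
and so $K=[G,H]$ is nilpotent.

Let $A$ be maximal among the $H$-invariant abelian normal subgroups of $K$. The standard argument for nilpotent groups shows that $C_K(A)=A$. Indeed, otherwise $C_K(A)/A$ is a nontrivial normal subgroup of the nilpotent group $K/A$, so that
$$
(C_K(A)/A)\cap\zeta(K/A)
$$
is a nontrivial $H$-invariant abelian group. By Proposition \ref{abelian} it contains an element $xA\neq A$ fixed by $H$. Then $\langle x,A\rangle$ is abelian, normal in $K$ and $H$-invariant, against the choice of $A$.

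An $n$-unipotent action is also $n^2$-unipotent, so Proposition \ref{abelian} shows that $\gamma_m(H)$ centralizes $A$. As $C_{KH}(A)$ is normal in $KH$, it follows that
$$
[K,\gamma_m(H)]\leq K\cap C_{KH}(A)=A .
$$
Thus $[K,\gamma_m(H),\gamma_m(H)]=1$. By Corollary \ref{step}, applied to the action on $K$, the group $\gamma_{2m}(H)$ centralizes $K$. Consequently
$$
[G,\gamma_{2m}(H),\gamma_{2m}(H)]\leq[K,\gamma_{2m}(H)]=1,
$$
and a second application of Corollary \ref{step} shows that $\gamma_{3m}(H)$ centralizes $G$. \eop

Since $m$ does not depend on $G$, the result passes at once to profinite groups.

\bigskip

{\bf Theorem C} \emph{Let $H$ be a group of $n$-unipotent automorphisms of a profinite group $G$, generated as an abstract group by $d$ elements. Suppose that the $H$-invariant open normal subgroups of $G$ form a basis of neighbourhoods of the identity. Then the closure of $[G,H]$ in $G$ is pro-nilpotent, and $H$ is nilpotent of class bounded in terms of $d$ and $n$ only.}

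\medskip

\pf Let $\mathcal N$ be the set of $H$-invariant open normal subgroups of $G$, let $F$ be the closure of $[G,H]$, and put $m=m(d,n^2)$. For each $N\in\mathcal N$ apply Proposition \ref{finite} to the action of $H$ on $G/N$. It shows that $FN/N=[G/N,H]$ is nilpotent and that $[G,\gamma_{3m}(H)]\leq N$. The group $F$ is the inverse limit of the groups $FN/N$, so it is pro-nilpotent. Moreover
$$
[G,\gamma_{3m}(H)]\leq\bigcap_{N\in\mathcal N}N=1,
$$
and therefore $\gamma_{3m}(H)=1$. \eop

As in \cite{CP}, Wilson's theorem is a consequence.

\begin{thm}[Wilson \cite{wilson}]
A residually finite $n$-Engel group with $d$ generators is nilpotent, of class bounded in terms of $d$ and $n$.
\end{thm}

\pf Each finite quotient $Q$ of the group acts $n$-unipotently on itself by conjugation. By Proposition \ref{finite}, $\gamma_{3m+1}(Q)=1$ with $m=m(d,n^2)$. The same then holds for the whole group, since it is residually finite. \eop

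\end{document}
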